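\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{fthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fg}{\mathring{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
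\newcommand{\Ad}{\operatorname{Ad}}

\title{A Demazure stratification of non-integrable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Demazure module of a Kac--Moody algebra of finite or affine type, twisted by a strictly dominant weight, induces to a projective object of the category $\cO$. For $\mathfrak{sl}_n$ we find the exact range of twists. Consequently, filtrations known for integrable modules exist for arbitrary highest weight modules. In finite type we obtain filtrations by dual Demazure modules, and a positivity of Demazure characters in the Kazhdan--Lusztig basis. In every untwisted affine type we obtain filtrations by global Weyl modules at all real levels above $2h^\vee-1$.
\end{abstract}

\section*{Introduction}

Let $\g$ be a Kac--Moody algebra of finite or affine type, with Borel subalgebra $\gb$. An integrable highest weight module has a remarkable structure over one half of $\g$. In finite type, its antidominant twists are filtered by dual Demazure modules, by the work of Polo, Mathieu and van der Kallen \cite{Pol,Mat,vdK}; see Joseph \cite{Jos} for related results on Kac--Moody algebras. In untwisted affine type, Kato and Loktev \cite{KL} filtered it by global Weyl modules of the current algebra. This explains the positivity of level-restricted Kostka polynomials, and it has further developments in \cite{CK,Kat}.

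These theorems express the vanishing of extensions between Demazure modules and integrable modules, and their proofs use integrability throughout. The goal of this paper is to show that the phenomenon belongs to the whole category $\cO$.

For a dominant integral weight $\Lambda$ and an element $w$ of the Weyl group, let $D_w(\Lambda)$ be the Demazure module. We call $Q_w(\Lambda):=D_w(\Lambda)/\sum_{v<w}D_v(\Lambda)$ a Demazure atom. We write $\Ind E:=U(\g)\otimes_{U(\gb)}E$. Our main result is the following.

\begin{fthm}\label{fmain}
Let $\g$ be of finite or (possibly twisted) affine type. Let $D$ be a Demazure module or a Demazure atom. Let $\nu$ be a real weight such that $\langle\nu,\alpha_i^\vee\rangle>0$ for all $i$. Then $\Ind(D\otimes\C_\nu)$ is projective in $\cO$.
\end{fthm}

This is classical when $D$ is one-dimensional and dominant, or is a finite-dimensional $\g$-module (see \cite{BG,Hum}). For $\mathfrak{sl}_n$ we determine all admissible twists.

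\begin{fthm}\label{fA}
Let $\g=\mathfrak{sl}_n$ and $\nu\in\h^*$. The module $\Ind(D\otimes\C_\nu)$ is projective in $\cO$ for all Demazure modules and atoms $D$ if and only if $\langle\nu,\beta^\vee\rangle\notin\Z_{<0}$ for all positive roots $\beta$.
\end{fthm}

In finite type these results have the following consequences. Here $P_{y,v}$ denotes the Kazhdan--Lusztig polynomial.

\begin{fthm}\label{ffin}
Let $\g$ be of finite type. Put $\nu=0$ if $\g=\mathfrak{sl}_n$, and $\nu=\rho$ otherwise.
\begin{enumerate}
\item For every $N\in\cO$ with integral weights, the $\gb$-module $N\otimes\C_{-\nu}$ has an increasing exhaustive filtration by duals of Demazure modules.
\item Let $D$ be a Demazure module or atom, and let $\eta$ be a regular dominant integral weight. The function $y\mapsto\dim D_{y\eta-\rho-\nu}$ on the Weyl group is a nonnegative integer combination of the functions $y\mapsto P_{y,v}(1)$.
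\end{enumerate}
\end{fthm}

Thus every simple highest weight module of $\mathfrak{sl}_n$ with integral weights has a dual Demazure filtration. It follows that $\mathcal D$-modules on the flag variety of $\mathfrak{sl}_n$ have no higher cohomology on any Schubert variety (Corollary \ref{Dmod}).

In affine type, we remove the integrability assumption from the theorem of \cite{KL} at large level.

\begin{fthm}\label{fWeyl}
Let $\g$ be the untwisted affinization of a simple Lie algebra $\fg$ with dual Coxeter number $h^\vee$. Let $N\in\cO$ be finitely generated and $\fg$-integrable, of real level $k>2h^\vee-1$. Then $N$ has a filtration by global Weyl modules of the negative current algebra $\fg[z]$.
\end{fthm}

The proof of Theorem \ref{fmain} compares three curvatures. A Demazure atom has curvature bounded by $\rho$, and a degenerated Verma module has curvature bounded by $2\rho$. The Bochner formula for Lie algebra cohomology supplies $2\rho$, and the twist supplies the rest. The use of this formula for affine algebras is due to Teleman \cite{Tel}, and it was applied to symmetric algebras in \cite{FGT}. The closest earlier result is the vanishing theorem of Slofstra \cite{Slo}, which is Theorem \ref{van} with a one-dimensional coefficient module. The bound for atoms is an algebraic case of Berndtsson's theorem on direct images \cite{Ber}. We prove all these estimates in the form that we need.

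We do not obtain the optimal range outside $\mathfrak{sl}_n$. We expect Theorem \ref{fA} to hold in all finite types, but we have not proved this. Nor do we claim that the bound in Theorem \ref{fWeyl} is optimal, although some bound is necessary (Remark \ref{low}).

The paper is organized as follows. Section one fixes notation. Section two contains the curvature estimates. We prove Theorem \ref{fmain} in section three and Theorem \ref{fA} in section four. Section five derives Theorems \ref{ffin} and \ref{fWeyl}.

\section{Preliminaries}

We work over $\C$. The restricted dual of a weight module $E$ is denoted by $E^\vee$. Hermitian forms are linear in the first argument, and $\dagger$ denotes the adjoint.

\subsection{Kac--Moody algebras}

Let $\g=\gn^-\oplus\h\oplus\gn$ be indecomposable of finite or affine type, with Chevalley generators $e_i,f_i$, Weyl group $W$ and center $\gz$. We put $\gb=\h\oplus\gn$ and $\gb^-=\h\oplus\gn^-$. The components of $z\in\g$ are written $z_-,z_0,z_+$, and also $z_{\gb},z_{\gb^-}$.

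Let $P$ be the set of real weights that are integral on the simple coroots, and let $P_+$ be its dominant part. Let $Q_+$ be the positive root cone. Fix a real weight $\rho$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$. We write $V(\Lambda)$, $M(\mu)$ and $L(\mu)$ for the integrable, Verma and simple highest weight modules. All conditions on levels are to be ignored in finite type.

Let $(\ ,\ )$ be a standard invariant form. Let $*$ be the antilinear anti-involution that fixes the real Cartan subalgebra and exchanges $e_i$ and $f_i$. The Hermitian form $\{z,z'\}:=(z,z'^*)$ is positive semidefinite on $[\g,\g]$, with radical $\gz$, and $V(\Lambda)$ is unitary \cite[Chapter 11]{Kac}. For $x,y\in\g_\beta$ with $\beta>0$, we have
\begin{equation}\label{trace}
\operatorname{tr}_{\gn}\bigl(x'\mapsto[x,[y^*,x']_-]\bigr)=\bigl(2(\rho,\beta)-(\beta,\beta)\bigr)\{x,y\}.
\end{equation}
See \cite[Lemma 2.3.11]{Kum} and \cite[\S4.1]{Slo}.

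\subsection{Demazure modules}

We have $D_w(\Lambda)=U(\gb)v_{w\Lambda}\subset V(\Lambda)$, where $v_{w\Lambda}$ is an extremal vector. Let $B\subset P_i$ be the Borel and minimal parabolic subgroups. For a finite-dimensional $\gb$-module $E$ with weights in $P$, we set
$$\cA_i(E):=H^0\bigl(P_i/B,\ \omega\otimes(P_i\times^BE)\bigr),$$
where $\omega$ is the canonical bundle. For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, we set $\cA_w:=\cA_{i_1}\cdots\cA_{i_\ell}$.

\begin{lem}\label{atoms}
We have $Q_w(\Lambda)^\vee\otimes\C_{-\rho}\cong\cA_w(\C_{-\Lambda-\rho})$. The module $D_w(\Lambda)$ has a filtration with layers $Q_v(\Lambda)$, $v\le w$.
\end{lem}

\begin{proof}
Let $Z_w$ be the Bott--Samelson variety, $\partial$ its boundary, and $\cL_\lambda$ the line bundle with fiber $\C_{-\lambda}$. By \cite[\S\S8.1--8.2]{Kum}, we have $H^0(Z_w,\cL_\Lambda)=D_w(\Lambda)^\vee$ and $\omega_{Z_w}=\cL_{-\rho}(-\partial)\otimes\C_{-\rho}$. The image of $\partial$ is the union of the smaller Schubert varieties. Hence $Q_w(\Lambda)^\vee=H^0(Z_w,\cL_\Lambda(-\partial))$, which gives the first assertion.

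Since $\cL_{\Lambda+\rho}$ is nef and big, $\cL_\Lambda(-\partial)$ has no higher cohomology. Therefore $\operatorname{ch}Q_w(\Lambda)=(\pi_{i_1}-1)\cdots(\pi_{i_\ell}-1)e^\Lambda$, where the $\pi_i$ are the Demazure operators. Summing these operators over $v\le w$ gives $\pi_{i_1}\cdots\pi_{i_\ell}$, so $\sum_{v\le w}\dim Q_v(\Lambda)=\dim D_w(\Lambda)$.

Now filter $D_w(\Lambda)$ by partial sums of the $D_v(\Lambda)$, in an order refining the Bruhat order. The layers are quotients of the $Q_v(\Lambda)$. By the dimension count they are equal to them.
\end{proof}

\subsection{The category $\cO$}

A weight module is called \emph{bounded} if its weight spaces are finite-dimensional and its weights lie in finitely many cones $\mu-Q_+$. The category $\cO$ consists of the bounded $\g$-modules. For a bounded $\gb$-module $E$, let $\cH^q(E):=H^q(\gb,\h;E)$. It is the cohomology of the finite-dimensional complex $(\bigwedge^\bullet\gn^\vee\otimes E)_0$.

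We call a finite-dimensional $\gb$-module $D$ \emph{$\cO$-acyclic} if $\cH^q(D^\vee\otimes N)=0$ for all $q>0$ and $N\in\cO$. This property is preserved by extensions. It implies that $\Ind D$ is projective, because $\Hom_\g(\Ind D,N)=\cH^0(D^\vee\otimes N)$. In finite type the converse also holds, since $\cH^q(D^\vee\otimes N)=\Ext^q_{\cO}(\Ind D,N)$ by \cite{Del}.

\section{The curvature of $\gb$-modules}

A \emph{Hermitian module} is a $\gb$-module $E$ with real weights and finite-dimensional weight spaces, together with a positive definite Hermitian form that makes the weight spaces orthogonal. We extend the action to a linear map $\pi:\g\to\operatorname{End}E$ by $\pi(x^*):=\pi(x)^\dagger$ for $x\in\gn$. For $x,y\in\gn$, we define
$$\Theta_E(x,y):=[\pi(x),\pi(y^*)]-\pi([x,y^*]).$$
The \emph{Nakano form} is the Hermitian form on $\gn^-\otimes E$ given by
$$R_E\Bigl(\sum_ay_a^*\otimes u_a\Bigr):=\sum_{a,b}\langle\Theta_E(y_b,y_a)u_a,u_b\rangle .$$
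We say that $E$ is \emph{semipositive} if $R_E\ge0$. We extend $R_E$ to $\gn^-\otimes E\otimes E'$, for any Hermitian space $E'$, by tensoring with the form of $E'$.

We have $\Theta_{E\otimes E'}=\Theta_E\otimes1+1\otimes\Theta_{E'}$ and $\Theta_{V(\Lambda)}=0$. For $x\in\g_\beta$, we have $\Theta_{\C_{-\lambda}}(x,y)=(\lambda,\beta)\{x,y\}$. In particular, $\C_{-\lambda}$ is semipositive when $\lambda$ is dominant.

\subsection{The Bochner formula}

Let $\mathsf D$ be the derivation of $\gn$ given by the height. Let $\gn_\Gamma$ be the space $\gn$ with the form $\{\mathsf Dx,y\}$ and the $\gb$-action determined by the usual weights and by
$$\Gamma(x)y:=\mathsf D^{-1}[x,\mathsf Dy]\qquad(x\in\gn).$$
This is a Hermitian module, and $\Gamma(z)y=[z,y]_+$ for $z\in\gb^-$.

Choose an orthonormal basis $\{x_a\}$ of root vectors, with dual basis $\{x^a\}$. The assignment $x^a\mapsto x_a^*$ identifies the $\gb$-modules $\gn_\Gamma^\vee$ and $T:=\g/\gb$.

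For a bounded Hermitian module $E$, let $\nabla$ be the extended action on $F:=\bigwedge^\bullet\gn_\Gamma^\vee\otimes E$. Let $\varepsilon^a$ be exterior multiplication by $x^a$, and let $\iota_a=\iota(x_a)$ be contraction. Since $\Gamma(x)y-\Gamma(y)x=[x,y]$, the Lie algebra differential and its adjoint are
$$\mathsf d=\sum_a\varepsilon^a\nabla(x_a),\qquad \mathsf d^\dagger=\sum_b\nabla(x_b^*)\iota_b .$$

\begin{prop}[cf.\ \cite{Tel,Slo}]\label{Boch}
For a cochain $c$ of weight zero, we have
$$\|\mathsf dc\|^2+\|\mathsf d^\dagger c\|^2=\sum_a\|\nabla(x_a)c\|^2+R_{E\otimes\C_{-2\rho}}\Bigl(\sum_bx_b^*\otimes\iota_bc\Bigr).$$
\end{prop}

\begin{proof}
Every sum below is finite when applied to $c$. We use the relations
$$[\nabla(z),\iota(y)]=\iota(\Gamma(z)y),\qquad[\nabla(z),\varepsilon^a]=-\varepsilon(x^a\circ\Gamma(z)).$$
They show that $\square:=\mathsf d\mathsf d^\dagger+\mathsf d^\dagger\mathsf d$ satisfies
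$$\square-\sum_b\nabla(x_b^*)\nabla(x_b)=\sum_b[\mathsf d,\nabla(x_b^*)]\iota_b+\sum_{a,b}\nabla(x_b^*)\varepsilon^a\iota(\Gamma(x_a)x_b).$$
The first sum on the right equals
$$\sum_{a,b}\varepsilon^a\bigl([\nabla(x_a),\nabla(x_b^*)]+\nabla([x_b^*,x_a]_+)\bigr)\iota_b.$$
Transposing $\Gamma(x_a)$ turns the second sum into $\sum_{a,b}\nabla([x_b^*,x_a]_-)\varepsilon^a\iota_b$. Hence the right side is
\begin{equation}\label{three}
\sum_{a,b}\varepsilon^a\Theta_F(x_a,x_b)\iota_b+\sum_{a,b}\varepsilon^a\nabla([x_a,x_b^*]_0)\iota_b+\sum_{a,b}[\nabla([x_b^*,x_a]_-),\varepsilon^a]\iota_b .
\end{equation}
If $x_b\in\g_\beta$, then $\iota_bc$ has weight $\beta$. So the second sum in \eqref{three} acts as $\sum(\beta,\beta)\{x_a,x_b\}\varepsilon^a\iota_b$. By \eqref{trace}, the third sum is $\sum(2(\rho,\beta)-(\beta,\beta))\{x_a,x_b\}\varepsilon^a\iota_b$. Together they give the curvature of $\C_{-2\rho}$.

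It remains to show that $\Theta_F$ can be replaced by $\Theta_E$ in the first sum. The difference is
$$-\sum_{a,a',b}\varepsilon^a\varepsilon^{a'}\iota(\Theta_{\gn_\Gamma}(x_a,x_b)x_{a'})\iota_b.$$
For $z\in\g$ and $y\in\gn$, we have $\Gamma(z)y-\Gamma(y)z_+=[z,y]_+$. This gives
$$\Theta_{\gn_\Gamma}(x,y)x'-\Theta_{\gn_\Gamma}(x',y)x=\bigl([[y^*,x],x']-[[y^*,x'],x]-[y^*,[x,x']]\bigr)_+=0.$$
Thus the coefficient of $\varepsilon^a\varepsilon^{a'}$ is symmetric in $a,a'$, and the difference vanishes.
\end{proof}

\subsection{The symmetric algebra}

We now identify $T$ with $\gn^-$ and equip it with the form $\{\ ,\ \}$. Let $\{\xi_c\}$ be an orthonormal basis of root vectors. Give $S:=S^\bullet T$ the Fock form, for which multiplication $p_c$ by $\xi_c$ is adjoint to the derivative $\partial_c$. We regard $S$ as the ring of polynomial functions on $\gn$.

\begin{lem}[cf.\ \cite{DS,FGT,Slo}]\label{Sym}
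The module $S\otimes\C_{-2\rho}$ is semipositive. If $\sum_ay_a^*\otimes u_a$ is a null vector of its Nakano form, then $\sum_a[p,y_a^*]_{\gb^-}\,u_a(p)\in\gz$ for every $p\in\gn$.
\end{lem}

\begin{proof}
On $T$, we have $\pi(z)\xi=[z,\xi]_-$ for all $z\in\g$. Hence $\Theta_T(x,y)\xi=[y^*,[x,\xi]_\gb]_-$, and
$$\Theta_S(x,y)=\sum_{c,d}\{[x,\xi_c]_\gb,[y,\xi_d]_\gb\}\,p_d\partial_c .$$
Write $p_d\partial_c=\partial_cp_d-\delta_{cd}$. For $x,y\in\g_\beta$, we have
$$\sum_c\{[x,\xi_c]_\gb,[y,\xi_c]_\gb\}=\operatorname{tr}_\gn\bigl(x'\mapsto[x,[y^*,x']_{\gb^-}]\bigr)=2(\rho,\beta)\{x,y\}.$$
Here we used \eqref{trace}, and the Cartan component contributes $(\beta,\beta)\{x,y\}$. This term cancels the curvature of $\C_{-2\rho}$. We obtain
$$R_{S\otimes\C_{-2\rho}}\Bigl(\sum_ay_a^*\otimes u_a\Bigr)=\Bigl\|\sum_{a,d}[\xi_d^*,y_a^*]_{\gb^-}\otimes p_du_a\Bigr\|^2,$$
where the first tensor factor carries the semidefinite form $\{\ ,\ \}$ with radical $\gz$. Both assertions follow, the second by evaluation at $p=\sum_d(\xi_d,p)\xi_d^*$.
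\end{proof}

\subsection{Demazure atoms}

\begin{prop}[cf.\ \cite{Ber}]\label{Bern}
Let $E$ be finite-dimensional and semipositive, with weights in $P$. Then $\cA_i(E)$ is semipositive for the $L^2$ form.
\end{prop}

\begin{proof}
Write $(e,h,f)=(e_i,\alpha_i^\vee,f_i)$, and let $\gu\subset\gn$ be the nilradical of the Lie algebra of $P_i$. Consider the $SU(2)$-finite functions $s:SU(2)\to E$ with their $L^2$ form.

For $z\in\mathfrak{sl}_2$, let $\nabla(z)$ be the sum of $\pi(z)$ and the right derivative along $z$. Let $\cW_m$ be the $m$-eigenspace of $\nabla(h)$. Then
$$\cA_i(E)=\ker\bigl(\nabla(e):\cW_{-2}\to\cW_0\bigr).$$
Its orthogonal complement in $\cW_{-2}$ is $\nabla(f)\cW_0$. Let $\Pi$ be the orthogonal projection onto $\cA_i(E)$. On $\cW_0$ we have $[\nabla(e),\nabla(f)]=\Theta_E(e,e)$. Therefore
\begin{equation}\label{Horm}
\langle\Theta_E(e,e)w,w\rangle\le\|\nabla(f)w\|^2\qquad(w\in\cW_0).
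\end{equation}

For $z\in\g$, put $(\tilde\pi(z)s)(k):=\pi(\Ad(k^{-1})z)s(k)$. These operators preserve $\cW_{-2}$, and $\tilde\pi(z)^\dagger=\tilde\pi(z^*)$. We claim that the extended action on $\cA_i(E)$ is $\Pi\tilde\pi$.

If $z\in\gu$, or if $z\in\h$ and $\alpha_i(z)=0$, then $z$ acts by $\tilde\pi(z)$ itself. For $z\in\mathfrak{sl}_2$, write $\Ad(k^{-1})z=a(k)e+b(k)h+c(k)f$. The right derivative of $c$ along $f$ is $-2b$. Hence, for $s\in\cA_i(E)$,
$$z\cdot s=\tilde\pi(z)s+2bs-c\nabla(f)s=\tilde\pi(z)s-\nabla(f)(cs).$$
Since $cs\in\cW_0$, this equals $\Pi\tilde\pi(z)s$. Taking adjoints proves the claim for all $z$.

The module $\cA_i(E)$ is a $P_i$-module on which $SU(2)$ acts unitarily. So its curvature $\Theta(x,y)$ vanishes when $x$ or $y$ is $e$. It therefore suffices to consider $u=\sum_ay_a^*\otimes u_a$ with $y_a\in\gu$.

Put $Y_a:=\Ad(k^{-1})y_a\in\gu$ and $v:=\sum_a\tilde\pi(y_a^*)u_a$. Write $(1-\Pi)v=\nabla(f)w$ with $w\in\cW_0$. Since $\tilde\pi(\gu)$ preserves $\cA_i(E)$, the claim gives
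$$R_{\cA_i(E)}(u)=I-\|\nabla(f)w\|^2,\qquad I:=\int R_E\Bigl(\sum_aY_a^*\otimes u_a(k)\Bigr)dk .$$
From $\nabla(e)u_a=0$, we get $\nabla(e)v=\sum_a\Theta_E(e,Y_a)u_a$. Now integrate the inequality $R_E(\sum_aY_a^*\otimes u_a-f\otimes w)\ge0$ and use \eqref{Horm}. This yields
$$0\le I-2\operatorname{Re}\langle\nabla(e)v,w\rangle+\|\nabla(f)w\|^2=I-\|\nabla(f)w\|^2,$$
as required.
\end{proof}

Combining this with Lemma \ref{atoms}, we obtain:

\begin{cor}\label{atompos}
Each $Q_w(\Lambda)^\vee\otimes\C_{-\rho}$ has a semipositive Hermitian form. \hfill$\Box$
\end{cor}

\begin{rem}
Proposition \ref{Boch} and Corollary \ref{atompos} already give $\cH^{>0}(D^\vee\otimes\C_{-\nu}\otimes V(\Lambda'))=0$ for every Demazure module $D$ and every dominant $\nu$. Indeed, on each atom the relevant Nakano form is at least $R_{\C_{-\nu-\rho}}>0$. For $\nu=(k-1)\Lambda_0$, the argument of \S\ref{Weylsec} then recovers the filtration of \cite{KL} at all integer levels $k\ge1$. Non-integrable modules are not unitary, so they require the next section.
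\end{rem}

\section{The projectivity}

\subsection{A vanishing theorem}

\begin{thm}\label{van}
Let $A$ be a finite-dimensional semipositive module with weights in $P$. Let $\Lambda\in P_+$ have positive level. Then $\cH^q(A\otimes V(\Lambda)\otimes S)=0$ for $q>0$.
\end{thm}

\begin{proof}
Put $E:=A\otimes V(\Lambda)$. We may assume that $\gz$ acts trivially on $E$, since the other summands carry no cochains of weight zero.

Let $c$ be a harmonic cochain of degree $q>0$, and put $u:=\sum_bx_b^*\otimes\iota_bc$. By Proposition \ref{Boch} and Lemma \ref{Sym}, we have
$$\nabla(\gn)c=0,\qquad R_E(u)=0,\qquad R_{S\otimes\C_{-2\rho}}(u)=0.$$
The first equation says that $c$ is a $B$-equivariant polynomial map $\gn\to\bigwedge^qT\otimes E$. By Lemma \ref{Sym}, the last equation says that
$$c(p)\in\textstyle\bigwedge^qZ_p\otimes E,\qquad Z_p:=\{\xi\in\gn^-\mid[p,\xi]_{\gb^-}\in\gz\}.$$

In finite type, take $e=\sum e_i$. The lowest homogeneous component of an element of $Z_e$ commutes with $e$, so $Z_e=0$. Since $B\cdot e$ is dense in $\gn$, we conclude that $c=0$.

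In affine type, choose $e=\sum c_ie_i$ with all $c_i>0$ and $[e,e^*]\in\gz$. Then
$$\gs:=\{x\in[\g,\g]\mid[x,e]\in\gz\}=\gs_-\oplus\gz\oplus\gs_+$$
is a $*$-stable Heisenberg algebra, graded by height. Moreover, $B\cdot\gs_+$ is dense in every truncation of $\gn$. For these facts see \cite[Chapter 14]{Kac} and \cite[\S3]{Slo}. It is therefore enough to show that $c(p)=0$ when $p\in\gs_+$ has height one component $e$.

For such $p$, we have $\gs_-\subset Z_p$, and the lowest component of any element of $Z_p$ lies in $\gs_-$. Hence $Z_p=\gs_-$. The algebra $\gs_+$ fixes $p$ and kills $\gs_-\subset T$. It follows that $c(p)\in\bigwedge^q\gs_-\otimes E^{\gs_+}$.

Let $\{y_j\}$ be a homogeneous basis of $\gs_+$. Each coefficient of $u(p)$ with respect to a basis of $\bigwedge^{q-1}\gs_-$ is a finite sum $\sum_jy_j^*\otimes u_j$ with $u_j\in E^{\gs_+}$. It is a null vector of the semidefinite form $R_E$. Since $\pi(y_l)u_j=0$ and $[y_l,y_j^*]\in\gz$, we find
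$$0=R_E\Bigl(\sum_jy_j^*\otimes u_j\Bigr)=\Bigl\|\sum_j\pi(y_j^*)u_j\Bigr\|^2 .$$

On the other hand, $y_j\mapsto u_j$ is a finitely supported $1$-cocycle of $\gs_+$. As the level is nonzero, $V(\Lambda)$ is a direct sum of polynomial rings on which the $y_j$ act as partial derivatives \cite[\S9.13]{Kac}. Also, $A$ has a finite filtration by trivial $\gs_+$-modules. By the Poincar\'e lemma, there is $w\in E$ with $u_j=\pi(y_j)w$ for all $j$. Then
$$\sum_j\|u_j\|^2=\Bigl\langle w,\sum_j\pi(y_j^*)u_j\Bigr\rangle=0.$$
Hence $u(p)=0$, and so $c(p)=0$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $A$ be a finite-dimensional semipositive module whose weights lie in $P$ and have negative level. Let $\chi$ be a real weight such that $\langle\chi+\rho,\alpha_i^\vee\rangle>0$ for all $i$. Then $A^\vee\otimes\C_\chi$ is $\cO$-acyclic.
\end{thm}

\begin{proof}
Call $N\in\cO$ \emph{good} if $\cH^{>0}(A\otimes\C_{-\chi}\otimes N)=0$. Good modules are closed under extensions, direct summands, and cokernels of injections between good modules. A module is good if it has no weight in $\Sigma:=\chi+\operatorname{wt}(A^\vee)+Q_+$.

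\emph{Step 1. The module $V(\Lambda)\otimes M(\chi)$ is good for each $\Lambda\in P_+$ of positive level.} The PBW filtration of $M(\chi)$ is $\gb$-stable, with associated graded module $S\otimes\C_\chi$. So this follows from Theorem \ref{van}.

\emph{Step 2. The module $M(\chi+\gamma)$ is good for each $\gamma\in P$ of positive level.} Let $\Lambda$ be the dominant weight in $W\gamma$, and put $\xi:=\chi+\rho$. Since $\xi$ is strictly dominant, the set
$$\{\gamma'\in\Lambda-Q_+\mid(\xi,\gamma')>(\xi,\gamma)\}$$
is finite. We use induction on its cardinality. If $\gamma'$ is a weight of $V(\Lambda)$ in this set, then its dominant conjugate is at most $\Lambda$. So the inductive hypothesis applies to $\gamma'$.

Filter $V(\Lambda)$ by decreasing values of $(\xi,\cdot)$ on its weights. This filters $V(\Lambda)\otimes M(\chi)=\Ind(V(\Lambda)\otimes\C_\chi)$ by direct sums of Verma modules $M(\chi+\gamma')$.

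Let $Y$ be the generalized eigenspace of the Casimir operator for its eigenvalue on $M(\chi+\gamma)$. It is a direct summand, so it is good by Step 1. A weight $\gamma'$ contributes to $Y$ only if $|\xi+\gamma'|^2=|\xi+\gamma|^2$. In that case
$$2(\xi,\gamma'-\gamma)=|\Lambda|^2-|\gamma'|^2\ge0$$
by \cite[Proposition 11.4]{Kac}. Hence $Y$ has a submodule $Y'$ with a finite filtration by modules $M(\chi+\gamma')$ satisfying $(\xi,\gamma')>(\xi,\gamma)$, and $M(\chi+\gamma)$ is a direct summand of $Y/Y'$. By induction $Y'$ is good. Thus $M(\chi+\gamma)$ is good.

\emph{Step 3. Every $N\in\cO$ is good.} By \cite[Lemma 9.6]{Kac}, $N$ has a finite filtration whose layers either are modules $L(\mu)$ with $\mu\in\Sigma$, or have no weight in $\Sigma$. So it suffices to treat $L(\mu)$ for $\mu\in\Sigma$.

Each $\mu\in\Sigma$ has finitely many predecessors in $\Sigma$. By induction on $\mu$, the maximal proper submodule of $M(\mu)$ is good. The module $M(\mu)$ is good by Step 2. Hence $L(\mu)$ is good.
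\end{proof}

\begin{proof}[Proof of Theorem \ref{fmain}]
Apply Theorem \ref{main} to $A=Q_w(\Lambda)^\vee\otimes\C_{-\rho}$ and $\chi=\nu-\rho$, using Corollary \ref{atompos}. This shows that $Q_w(\Lambda)\otimes\C_\nu$ is $\cO$-acyclic. The same holds for $D_w(\Lambda)\otimes\C_\nu$ by Lemma \ref{atoms}.
\end{proof}

\section{The case of $\mathfrak{sl}_n$}

We use the following results on a reductive group in characteristic zero. An \emph{excellent filtration} of a rational $B$-module is an increasing exhaustive filtration by duals of Demazure modules.

\begin{thm}[Polo, Mathieu, van der Kallen \cite{Pol,Mat,vdK}]\label{exc}
\
\begin{enumerate}
\item A rational $B$-module $E$ has an excellent filtration if and only if $H^1(B,Q^\vee\otimes E)=0$ for all atoms $Q$. In that case $H^{>0}(B,Q^\vee\otimes E)=0$.
\item Tensoring with a finite-dimensional module over the group preserves the existence of an excellent filtration.
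\end{enumerate}
\end{thm}

It is convenient to take $G=GL_n$ and $\rho=(n-1,\dots,1,0)$. Let $V_1\subset\dots\subset V_n$ be the standard flag. For $a=(a_1,\dots,a_{n-1})$ with $0\le a_j\le j$, set
$$K_a:=\bigotimes_j\textstyle\bigwedge^{a_j}V_j,\qquad|a|:=\sum_ja_j .$$
These modules occur as tilting modules in Watanabe's work \cite{Wat} on Kra\'skiewicz--Pragacz modules.

\begin{lem}\label{Ka}
Suppose that $\langle\chi+\rho,\beta^\vee\rangle\notin\Z_{<0}$ for all $\beta>0$. Then $\Ind(U\otimes K_a\otimes\C_\chi)$ is projective for every finite-dimensional $G$-module $U$.
\end{lem}

\begin{proof}
We use induction on $n$. Tensoring with $U$ preserves projectives, so we may take $U$ trivial. Let $\mathfrak p=\mathfrak l\oplus\gu$ be the parabolic subalgebra with $\mathfrak l=\mathfrak{gl}_{n-1}\oplus\mathfrak{gl}_1$.

The algebra $\gu$ kills $K_a$, and $V_{n-1}$ is an $\mathfrak l$-module. By induction, $\Ind(K_a\otimes\C_\chi)=U(\g)\otimes_{U(\mathfrak p)}Y$ for a projective object $Y$ of the category $\cO$ of $\mathfrak l$.

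The weights $\gamma$ of $K_a$ satisfy $\gamma_i\ge0=\gamma_n$. Hence the highest weights $\mu$ in a Verma flag of $Y$ satisfy
$$(\mu+\rho)_i-(\mu+\rho)_n\notin\Z_{<0}\qquad(i<n).$$
This condition is invariant under the dot action of $S_{n-1}$. So the linkage class of an indecomposable summand $Y'$ of $Y$ contains a weight $\mu^+$ that is dominant for $\g$.

Let $N$ lie in the block of $\mu^+$. All its weights are at most $\mu^+$. Thus $\gu$ kills the sum $N'$ of the weight spaces with last coordinate $\mu^+_n$. Therefore
$$\Hom_\g(U(\g)\otimes_{U(\mathfrak p)}Y',N)=\Hom_{\mathfrak l}(Y',N'),$$
and this is exact in $N$.
\end{proof}

\begin{lem}\label{Beil}
Let $Q$ be an atom. In the bounded derived category of $B$-modules, $Q^\vee$ is an iterated extension of objects $K_a\otimes U[i]$, where $i\ge0$ and $U$ is a finite-dimensional $G$-module.
\end{lem}

\begin{proof}
We identify $B$-modules with equivariant bundles on $X=G/B$. The variety $X$ is a tower of projective bundles, whose steps choose a hyperplane $V_j$ in $V_{j+1}$. Put $\ell_{j+1}:=V_{j+1}/V_j$.

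At each step the relative diagonal has Beilinson's Koszul resolution \cite{Bei}, with $\bigwedge^{a_j}V_j\boxtimes\ell_{j+1}^{-a_j}$ in degree $-a_j$. Applying these resolutions in turn, we see that $Q^\vee$ is an iterated extension of the objects
$$K_a\otimes R\Gamma\Bigl(X,\ Q^\vee\otimes\bigotimes_j\ell_{j+1}^{-a_j}\Bigr)[\,|a|\,].$$
It remains to show that this cohomology vanishes in degrees above $|a|$.

We tensor together the exact sequences
$$0\to\ell_{j+1}^{-a_j}\to S^{a_j}V_{j+1}^\vee\to S^{a_j-1}V_{j+1}^\vee\otimes V_j^\vee\to\dots\to\textstyle\bigwedge^{a_j}V_j^\vee\to0.$$
This gives a right resolution of $\bigotimes_j\ell_{j+1}^{-a_j}$ of length at most $|a|$. Its terms are direct sums of modules $E=\bigotimes_jE_j^\vee$, where $E_j$ is a polynomial representation of $GL(V_j)$.

A polynomial Demazure module of $GL_j$ is also a Demazure module of $GL_{j+1}$. By induction on $j$ and Theorem \ref{exc}(2), each $E$ has an excellent filtration. So does $E\otimes U$ for every finite-dimensional $G$-module $U$. Theorem \ref{exc}(1) now gives $H^{>0}(B,Q^\vee\otimes E\otimes U)=0$ for all $U$. This means that $H^{>0}(X,Q^\vee\otimes E)=0$, and the required bound follows.
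\end{proof}

\begin{proof}[Proof of Theorem \ref{fA}]
Assume that $\langle\nu,\beta^\vee\rangle\notin\Z_{<0}$ for all $\beta>0$. We have $K_a^\vee\cong K_{a'}\otimes\C_{-\rho}$, where $a'_j=j-a_j$. Lemma \ref{Ka} with $\chi=\nu-\rho$ shows that
$$\cH^{>0}(K_a\otimes U\otimes\C_{-\nu}\otimes N)=0\qquad(N\in\cO).$$
By Lemma \ref{Beil}, the module $Q\otimes\C_\nu$ is $\cO$-acyclic for every atom $Q$. The same holds for Demazure modules by Lemma \ref{atoms}.

Conversely, let $w_0$ be the longest element. Then $Q_{w_0}(\rho)$ is one-dimensional of weight $w_0\rho$, which is $-\rho$ for $\mathfrak{sl}_n$. The Verma module $M(\nu-\rho)$ is projective only under the stated condition \cite[Chapters 3--4]{Hum}.
\end{proof}

\section{The Demazure and Weyl filtrations}

\subsection{Finite type}

\begin{proof}[Proof of Theorem \ref{ffin}]
By Theorems \ref{fmain} and \ref{fA}, we have
$$H^1(B,Q^\vee\otimes N\otimes\C_{-\nu})=\cH^1(Q^\vee\otimes\C_{-\nu}\otimes N)=0$$
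for every atom $Q$. The first assertion follows from Theorem \ref{exc}(1).

The projective module $\Ind(D\otimes\C_\nu)$ has a Verma flag in which $M(y\eta-\rho)$ occurs $\dim D_{y\eta-\rho-\nu}$ times. By BGG reciprocity and the Kazhdan--Lusztig theorem, $M(y\eta-\rho)$ occurs $P_{y,v}(1)$ times in the projective cover of $L(v\eta-\rho)$ \cite[Chapters 3 and 8]{Hum}. Decomposing $\Ind(D\otimes\C_\nu)$ into indecomposable summands proves the second assertion.
\end{proof}

\begin{cor}\label{Dmod}
Let $X$ be the flag variety of $\mathfrak{sl}_n$, and let $i:X_w\hookrightarrow X$ be a Schubert variety. For every quasi-coherent left $\mathcal D_X$-module $\mathcal M$, we have $H^q(X_w,Li^*\mathcal M)=0$ for $q>0$.
\end{cor}

\begin{proof}
As a left module over the structure sheaf, $\mathcal D_X$ is the homogeneous bundle with fiber $M(0)$. This fiber has an excellent filtration by Theorem \ref{ffin}.

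The cohomology on $X_w$ of the bundle with fiber $D_v(\Lambda)^\vee$ is the cohomology of $\cL_\Lambda$ on the Bott--Samelson variety of a concatenated word. It vanishes in positive degrees \cite[\S8.1]{Kum}. Hence $H^{>0}(X_w,i^*\mathcal D_X)=0$.

By \cite{BB}, $\mathcal M$ has a left resolution by free $\mathcal D_X$-modules. These are flat over the structure sheaf, and the assertion follows.
\end{proof}

\subsection{Affine type}\label{Weylsec}

Let $\g=\fg[t^{\pm1}]\oplus\C K\oplus\C d$ with $t\fg[t]\subset\gn$, and put $z=t^{-1}$. Let $\Lambda_0$ be the fundamental weight of the affine node, and let $\delta$ be the null root. We first prove a version of Theorem \ref{fmain} in which only the level is twisted.

\begin{thm}\label{para}
Let $D$ be a $\fg$-stable Demazure module of level $\ell$, and let $k>\ell+2h^\vee-2$ be real. Then $D\otimes\C_{(k-\ell)\Lambda_0}$ is $\cO$-acyclic.
\end{thm}

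\begin{proof}
The weight $\lambda:=\rho-\Lambda_0$ is dominant, and it is strictly dominant for $\fg$. By Lemma \ref{atoms} and Corollary \ref{atompos}, the module $E:=D^\vee\otimes\C_{-\rho-\lambda}$ has a filtration by semipositive modules $E_v$. Their Nakano forms are positive definite in the directions of $\fg$.

Let $X$ be the flag variety of $\fg$, and let $w_0$ be the longest element of its Weyl group. Apply Proposition \ref{Boch} for $\fg$, after tensoring with an arbitrary finite-dimensional $\fg$-module. This gives $H^{>0}(X,\omega_X\otimes E_v)=0$.

Hence $\cA_{w_0}(E)=H^0(X,\omega_X\otimes E)$ is filtered by the modules $A_v:=\cA_{w_0}(E_v)$. These are semipositive by Proposition \ref{Bern}. Since $D$ is $\fg$-stable, we have, up to a twist by a multiple of $\delta$,
$$\cA_{w_0}(E)\cong D^\vee\otimes\C_{-(2h^\vee-1)\Lambda_0}.$$
Now apply Theorem \ref{main} to each $A_v$, with $\chi=(k-\ell-2h^\vee+1)\Lambda_0$. Its hypothesis holds because $\langle\chi+\rho,\alpha_0^\vee\rangle=k-\ell-2h^\vee+2>0$.
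\end{proof}

\begin{proof}[Proof of Theorem \ref{fWeyl}]
By the PBW theorem, $N$ is a finitely generated graded $\fg[z]$-module. We use Kleshchev's criterion \cite{Kle}, in the form recalled in \cite[\S2]{KL}. It states that $N$ has a filtration by global Weyl modules if
$$\Ext^1_{\fg[z]}(N,W(\mu,0)^\vee)=0$$
for every local Weyl module $W(\mu,0)$.

Let $N^\#\in\cO$ be the contragredient module. Contragredient duality identifies this group with $\Ext^1_{\fg[t]}(W',N^\#)$, where $W'$ is a local Weyl module of $\fg[t]$. For $\fg$-integrable coefficients, the cohomology of the pair $(\fg[t]\oplus\C K\oplus\C d,\ \fg\oplus\C K\oplus\C d)$ agrees with that of $(\gb,\h)$. So the graded pieces of our group are
$$\cH^1\bigl((W'\otimes\C_{k\Lambda_0+s\delta})^\vee\otimes N^\#\bigr)\qquad(s\in\C).$$

By \cite{FL,Nao}, the module $W'\otimes\C_{\Lambda_0}$ has a filtration by $\fg$-stable Demazure modules of level one, up to twists by multiples of $\delta$. Such twists are one-dimensional $\g$-modules, so they preserve $\cO$-acyclicity. Theorem \ref{para} with $\ell=1$ shows that all the above groups vanish.
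\end{proof}

\begin{rem}\label{low}
The conclusion of Theorem \ref{fWeyl} fails at some levels. Take $\fg=\mathfrak{sl}_2$ with highest root $\theta$, and $k=-4/3$. In terms of parabolic Verma modules, the Kac--Wakimoto character formula for the simple vacuum module reads $\operatorname{ch}M_k(0)-q^3\operatorname{ch}M_k(\theta)+\cdots$. The omitted terms have larger finite highest weights. By the reciprocity recalled in \cite[\S2]{KL}, the global Weyl module $W(\theta)$ then has coefficient $q-q^3$. So no Weyl filtration exists.
\end{rem}

\end{document}
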